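\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Lb}{\bar{\Lambda}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{rickard}{Rickard's theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Que}[prop]{Question}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

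\begin{center}
{\large\bf A short proof of the tilting criterion for stratifying recollements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\footnotesize
{\sc Abstract.} Angeleri H\"ugel, Koenig, Liu and Yang used tilting complexes
to describe the recollements of derived module categories that come, up to
equivalence, from a stratifying ideal. We give a short proof of their theorem,
for arbitrary rings. Once Rickard's theorem has been applied, it needs only the
universal property of a quotient ring and a triangle identity of an adjunction.
An example shows in which sense the right hand ring has to be kept fixed.
\\
{\sc MSC 2020 classification:} 16E35, 18G80\\
{\sc Key words:} Recollement, stratifying ideal, tilting complex, homological
epimorphism.
\end{quote}

\section{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD},
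glues a triangulated category from two smaller ones. We are concerned with
recollements
\[
\xymatrix@C=4.5pc{
\cd(B)\ar[r]|{\,i_*\,} &
\cd(A)\ar@<-2.2ex>[l]|{\,i^*\,}\ar@<2.2ex>[l]|{\,i^!\,}\ar[r]|{\,j^!\,} &
\cd(C)\ar@<-2.2ex>[l]|{\,j_!\,}\ar@<2.2ex>[l]|{\,j_*\,}}
\tag{$\cR$}
\]
in which all three terms are derived categories of rings. The basic examples are
due to Cline, Parshall and Scott \cite{CPS}. There $B=A/AeA$ and $C=eAe$ for a
stratifying ideal $AeA$, and the six functors are derived from functors between
module categories. Such recollements are called stratifying. A problem raised
by Xi leads to the following question.

\begin{Que}\label{question}
Which recollements $(\cR)$ are equivalent to stratifying ones?
\end{Que}

Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY} showed that not all of them
are, and their main theorem, Theorem~\ref{main} below, gives a criterion in
terms of tilting complexes. For algebras that are projective over a commutative
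ring, Psaroudakis and Vit\'oria \cite{PV} found a different criterion, using
glued t-structures and realisation functors.

The proof in \cite{AKLY} begins by applying Rickard's theorem, so that $j_!(C)$
becomes a projective module $eA$. The main work comes afterwards. The ring is
replaced by a flat dg ring, using Tabuada's model structure \cite{Tabuada}. A
theorem of Nicol\'as and Saor\'in \cite{NS} then provides a homological
epimorphism of dg rings. Finally one returns to ordinary rings and computes the
kernel of the resulting map. Part of this could be replaced by quoting
\cite[1.7]{AKL}. That result, however, rests on Keller's Morita theorem for the
dg endomorphism ring of $i^*(A)$, and on a comparison of the functor so obtained
with restriction of scalars. For algebras over a field one could also use the
derived quotient, again a dg algebra, see \cite[Section 4.2]{Booth}.

Our proof constructs neither a ring nor a functor at this stage, since both are
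known in advance: the ring has to be $A/AeA$, and the functor has to be
restriction of scalars. The adjunction $(i^*,i_*)$ supplies a single formula,
\eqref{key} below, which we read three times. It shows that $i_*i^*(A)$ is a
module, then that this module is $A/AeA$, and then that the counit
$\rhom_A(A/AeA,X)\to X$ is invertible on the image of $i_*$. This is
Proposition~\ref{crucial}, and it replaces everything that follows Rickard's
theorem in the original argument. No dg rings, flat replacements, d\'evissage or
computations of $\Tor$ occur in it.

The easy implication of Theorem~\ref{main} and the reduction by Rickard's
theorem are taken from \cite{AKLY}. The first reading of \eqref{key} appears in
\cite[1.7]{AKL}. Comparisons of the adjunction unit with a reflection of
modules, as in the second reading, were made by Chen and Xi
\cite[Section 3]{CX} and by Bazzoni and Pavarin \cite[Section 6]{BP}. The
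statement of Proposition~\ref{crucial} is implicit in the works cited. What is
offered here is the direct proof.

All rings are associative with $1$, and modules are right modules. We write
$\cd(A)$ for the unbounded derived category of all $A$-modules, and regard
modules as complexes in degree zero.

\section{The characterisation, and an example}

After fixing terminology we prove Theorem~\ref{main} and its variant,
Corollary~\ref{variant}. The Section ends with an example separating the two.

\subsection{Definitions and notation}

An object $X$ of a triangulated category is \emph{exceptional} if
$\Hom(X,X[n])=0$ for all $n\neq0$. It is a \emph{generator} if $Z=0$ is the only
object with $\Hom(X,Z[n])=0$ for all $n$. A \emph{tilting complex} over $A$ is a
compact exceptional generator of $\cd(A)$. Triangle equivalences preserve these
properties. The only substantial result used in our proof is the following one,
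from \cite{Rickard,Keller}. For this form, unbounded and without flatness
assumptions, see \cite[Section 3]{Schwede} or \cite[Section 4]{DS}.

\begin{rickard}
If $T$ is a tilting complex over a ring $A$ and $A'=\End_{\cd(A)}(T)$, then
there is a triangle equivalence $\cd(A)\to\cd(A')$ taking $T$ to $A'$.
\end{rickard}

A \emph{recollement} of a triangulated category $\cc$ by $\cc_l$ and $\cc_r$
consists of triangle functors $i_*:\cc_l\to\cc$ and $j^!:\cc\to\cc_r$ that
belong to adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^!,j_*)$. One requires that
$i_*$, $j_!$, $j_*$ are fully faithful, that $j^!i_*=0$, and that for each
$X\in\cc$ the adjunction maps fit into triangles
\[
j_!j^!X\to X\to i_*i^*X\to{},\qquad i_*i^!X\to X\to j_*j^!X\to{}.
\]
Write $\Img$ for the essential image. The first triangle gives
\[
\Img i_*=\Ker j^!,\qquad
\Img j_!=\Ker i^*=\{X\mid \Hom(X,\Img i_*)=0\}.
\]
An \emph{equivalence} of recollements is a triple $(F_l,F,F_r)$ of triangle
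equivalences between the left, middle and right terms, commuting with the six
functors up to natural isomorphism. The next fact is standard.

\begin{lem}\label{standard}
Two recollements of $\cc$, the second written with primes, satisfying
$\Img i_*=\Img i'_*$ are equivalent via $(i'^*i_*,\ \id,\ j'^!j_!)$.
\end{lem}

\begin{proof}
The formula above gives $\Img j_!=\Img j'_!$ as well. As $i_*,i'_*,j_!,j'_!$ are
fully faithful, $F_l=i'^*i_*$ and $F_r=j'^!j_!$ are equivalences with
$i'_*F_l\cong i_*$ and $j'_!F_r\cong j_!$. Taking adjoints yields the other four
isomorphisms.
\end{proof}

Let $e$ be an idempotent in a ring $\Lambda$, and let
$\pi:\Lambda\to\Lb=\Lambda/\Lambda e\Lambda$ be the projection. Restriction of
scalars $\pi_*:\cd(\Lb)\to\cd(\Lambda)$ and the functor
$(-)e:\cd(\Lambda)\to\cd(e\Lambda e)$ belong to adjoint triples
\[
\bigl(-\lten_\Lambda\Lb,\ \ \pi_*,\ \ \pi^!=\rhom_\Lambda(\Lb,-)\bigr),\qquad
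\bigl(-\lten_{e\Lambda e}e\Lambda,\ \ (-)e,\ \
\rhom_{e\Lambda e}(\Lambda e,-)\bigr).
\]
The kernel of $(-)e$ is
\[
\cd_e(\Lambda)=\{X\in\cd(\Lambda)\mid H^n(X)e=0\text{ for all }n\}.
\]
If $\pi_*$ is fully faithful, then $\pi$ is called a \emph{homological
epimorphism} and its kernel $\Lambda e\Lambda$ a \emph{stratifying ideal}. In
this case the two triples form a recollement \cite{CPS}, the \emph{stratifying
recollement} of $(\Lambda,e)$.

\subsection{Recognising stratifying recollements}

The following answer to Question~\ref{question} is the theorem of
\cite[Section 2.2]{AKLY}.

\begin{thm}\label{main}
Let $A$, $B$, $C$ be any rings. For a recollement $(\cR)$, conditions {\rm(a)}
and {\rm(b)} are equivalent.

{\rm(a)} There are a ring $A'$, an idempotent $e\in A'$ generating a stratifying
ideal, and an equivalence $(F_l,F,F_r)$ from $(\cR)$ to the stratifying
recollement of $(A',e)$ that keeps $C$ fixed, that is, $F_r(C)\cong eA'e$.

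{\rm(b)} Some tilting complex $T$ over $A$ has $j_!(C)$ as a direct summand and
has exceptional image $i^*(T)$.
\end{thm}

In (a), the functors $F$ and $F_l$ make $A'$ and $B'=A'/A'eA'$ derived
equivalent to $A$ and $B$, and $F_r$ induces a ring isomorphism
$C=\End(C)\cong\End(eA'e)=eA'e$. So (a) includes all the assertions listed in
\cite{AKLY}. That $C$ is kept fixed is announced there just before the theorem,
and the condition $F_r(C)\cong eA'e$ is what the proof there uses and obtains.
We have put it into the statement because it cannot be omitted, see
Example~\ref{example}. Equivalences not subject to this condition are covered by
Corollary~\ref{variant}.

The heart of the proof is the following Proposition.

\begin{prop}\label{crucial}
Let $e$ be an idempotent in a ring $\Lambda$. Suppose that a recollement of
$\cd(\Lambda)$ satisfies $\Img i_*=\cd_e(\Lambda)$ and that $i^*(\Lambda)$ is
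exceptional. Then $\pi_*$ is fully faithful and $\Img\pi_*=\cd_e(\Lambda)$.
\end{prop}

\begin{proof}
Let $\eta:\Lambda\to Y=i_*i^*(\Lambda)$ be the unit. Since $i_*$ is fully
faithful, $Y$ is exceptional, and composition with $\eta$ is a bijection
\begin{equation}\label{key}
\Hom_{\cd(\Lambda)}(Y,X[n])\xrightarrow{\ \sim\ }
\Hom_{\cd(\Lambda)}(\Lambda,X[n])=H^n(X)
\end{equation}
for all $X\in\cd_e(\Lambda)$ and $n\in\mathbb Z$.

First take $X=Y$. Then $H^n(Y)=0$ for $n\neq0$. So we may regard $Y$ as a
module. It is annihilated by $e$, hence is a $\Lb$-module.

Next take $n=0$ and let $X$ be any $\Lb$-module. Then \eqref{key} says that each
$\Lambda$-linear map $\Lambda\to X$ factors uniquely through $\eta$. The
projection $\pi:\Lambda\to\Lb$ has the same universal property. So we may assume
$Y=\Lb$ and $\eta=\pi$.

Finally take any $X\in\cd_e(\Lambda)$. The counit
$\varepsilon_X:\pi_*\pi^!X\to X$ is the morphism
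\[
\rhom_\Lambda(\Lb,X)\longrightarrow\rhom_\Lambda(\Lambda,X)=X
\]
induced by $\pi$. On $H^n$ it is the bijection \eqref{key}, so $\varepsilon_X$
is invertible. This proves $\cd_e(\Lambda)\subseteq\Img\pi_*$, and the opposite
inclusion is clear. For $Z\in\cd(\Lb)$ with unit $u_Z:Z\to\pi^!\pi_*Z$, the
triangle identity $\varepsilon_{\pi_*Z}\circ\pi_*(u_Z)=\id$ now shows that
$\pi_*(u_Z)$ is invertible. As $\pi_*$ does not change cohomology groups, $u_Z$
is invertible too. Thus $\pi_*$ is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a), and put $T=F^{-1}(A')$. This is a tilting complex. The object
$Fj_!(C)\cong F_r(C)\lten_{eA'e}eA'\cong eA'$ is a direct summand of $F(T)$, and
$F_l\,i^*(T)\cong A'\lten_{A'}B'=B'$ is exceptional. Hence (b) holds.

Assume (b). Rickard's theorem gives an equivalence $\cd(A)\to\cd(A')$ taking $T$
to $A'$. It takes $j_!(C)$ to a direct summand of $A'$, so to $eA'$ for some
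idempotent $e$, up to isomorphism. Transport $(\cR)$ along this equivalence,
leaving the outer terms unchanged, and rename $A'$ as $A$. Now $j_!(C)\cong eA$
and $i^*(A)$ is exceptional. For every $X\in\cd(A)$ we have
\[
\Hom_{\cd(C)}(C,j^!X[n])\cong\Hom_{\cd(A)}(eA,X[n])\cong H^n(X)e .
\]
Since $C$ is a generator of $\cd(C)$, it follows that
$\Img i_*=\Ker j^!=\cd_e(A)$. By Proposition~\ref{crucial}, the ideal $AeA$ is
stratifying and $\Img\pi_*=\Img i_*$. By Lemma~\ref{standard}, $(\cR)$ is
equivalent to the stratifying recollement of $(A,e)$, with
$F_r(C)=j_!(C)e\cong eAe$.
\end{proof}

The same argument gives the second criterion of \cite{AKLY}, in which all three
rings may change.

\begin{cor}\label{variant}
The recollement $(\cR)$ is equivalent to a stratifying one if and only if there
are tilting complexes $T_0$ over $C$ and $T$ over $A$ such that $j_!(T_0)$ is a
direct summand of $T$ and $i^*(T)$ is exceptional.
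\end{cor}

\begin{proof}
Repeat the proof of Theorem~\ref{main} with $T_0$ in place of the object $C$.
For the `only if' part take $T_0=F_r^{-1}(eA'e)$. For the `if' part, note that
the only property of $C$ we used was that it is a generator.
\end{proof}

\begin{rem}
In (b) it suffices to exclude self-extensions of $i^*(T)$ in negative degrees,
as is also known from silting reduction \cite{IY}. Indeed, reduce to $T=A$ as
above, and note that \eqref{key} holds whether or not $Y$ is exceptional. The
truncation $X=\tau_{\geq1}Y$ lies in $\cd_e(A)$ and has $H^0(X)=0$. So the
canonical map $Y\to X$ vanishes by \eqref{key}. Hence
$\Hom(Y,Y[n])\cong H^n(Y)=0$ for $n\geq1$.
\end{rem}

\subsection{An example}

If the condition $F_r(C)\cong eA'e$ is weakened to a ring isomorphism
$C\cong eA'e$, then (a) no longer implies (b).

\begin{ex}\label{example}
Let $k$ be a field and
\[
A=\begin{pmatrix}k&0&0\\0&k&0\\k&k&k\end{pmatrix},\qquad e=e_{11}+e_{22},\qquad
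P_i=e_{ii}A,\qquad C=eAe=k\times k .
\]
The algebra $A$ is hereditary with centre $k$. The ideal $AeA$ is idempotent and
projective as a right module, so $\Tor_n^A(A/AeA,A/AeA)=0$ for $n\geq1$. It is
therefore stratifying, by \cite[Theorem 4.4]{GL}. Consider the auto-equivalence
$\sigma(Z_1,Z_2)=(Z_1,Z_2[4])$ of $\cd(C)=\cd(k)\times\cd(k)$. In the
stratifying recollement of $(A,e)$, replace $j_!$, $j^!$, $j_*$ by $j_!\sigma$,
$\sigma^{-1}j^!$, $j_*\sigma$. The new recollement is equivalent to the old one
via $(\id,\id,\sigma)$, and it has the same three rings. But now
$j_!(C)=P_1\oplus P_2[4]$.

Suppose this is a direct summand of a tilting complex $T$. Since $A$ is
hereditary, $T\cong\bigoplus_n M_n[n]$ with finite dimensional modules $M_n$.
The number of isomorphism classes of indecomposable summands of $T$ is the rank
of $K_0(\End T)\cong K_0(A)$, which is three. So at most three of the $M_n$ are
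non-zero, and $M_0$, $M_4$ are among them. Thus $M_m=0$ for some $0<m<4$. As
$\Ext^r_A=0$ for $r\neq0,1$, there are no non-zero morphisms in either direction
between $\bigoplus_{n<m}M_n[n]$ and $\bigoplus_{n>m}M_n[n]$. Hence $\End T$ is a
product of two non-zero rings. This is impossible, because derived equivalent
rings have isomorphic centres \cite[Proposition 9.2]{Rickard}. So (b) fails,
while the condition in Corollary~\ref{variant} holds with $T_0=\sigma^{-1}(C)$
and $T=A$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AKL} {\sc L. Angeleri H\"ugel, S. Koenig and Q. Liu},
\emph{Recollements and tilting objects}, J. Pure Appl. Algebra {\bf 215} (2011),
420--438.

\bibitem{AKLY} {\sc L. Angeleri H\"ugel, S. Koenig, Q. Liu and D. Yang},
\emph{Recollements and stratifying ideals}, J. Algebra {\bf 484} (2017), 47--65.
Also arXiv:1606.05992.

\bibitem{BP} {\sc S. Bazzoni and A. Pavarin}, \emph{Recollements from partial
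tilting complexes}, arXiv:1206.5650.

\bibitem{BBD} {\sc A. A. Beilinson, J. Bernstein and P. Deligne},
\emph{Faisceaux pervers}, Ast\'erisque {\bf 100}, Soc. Math. France, 1982.

\bibitem{Booth} {\sc M. Booth}, \emph{Noncommutative deformation theory, the
derived quotient, and DG singularity categories}, arXiv:1810.10060.

\bibitem{CX} {\sc H. X. Chen and C. C. Xi}, \emph{Ringel modules and homological
subcategories}, arXiv:1206.0522.

\bibitem{CPS} {\sc E. Cline, B. Parshall and L. Scott}, \emph{Stratifying
endomorphism algebras}, Mem. Amer. Math. Soc. {\bf 124} (1996), no. 591.

\bibitem{DS} {\sc D. Dugger and B. Shipley}, \emph{K-theory and derived
equivalences}, Duke Math. J. {\bf 124} (2004), 587--617.

\bibitem{GL} {\sc W. Geigle and H. Lenzing}, \emph{Perpendicular categories with
applications to representations and sheaves}, J. Algebra {\bf 144} (1991),
273--343.

\bibitem{IY} {\sc O. Iyama and D. Yang}, \emph{Silting reduction and Calabi--Yau
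reduction of triangulated categories}, arXiv:1408.2678.

\bibitem{Keller} {\sc B. Keller}, \emph{Deriving DG categories}, Ann. Sci. \'Ec.
Norm. Sup\'er. (4) {\bf 27} (1994), 63--102.

\bibitem{NS} {\sc P. Nicol\'as and M. Saor\'in}, \emph{Parametrizing recollement
data for triangulated categories}, J. Algebra {\bf 322} (2009), 1220--1250.

\bibitem{PV} {\sc C. Psaroudakis and J. Vit\'oria}, \emph{Realisation functors
in tilting theory}, Math. Z. {\bf 288} (2018), 965--1028. Also arXiv:1511.02677.

\bibitem{Rickard} {\sc J. Rickard}, \emph{Morita theory for derived categories},
J. London Math. Soc. (2) {\bf 39} (1989), 436--456.

\bibitem{Schwede} {\sc S. Schwede}, \emph{Morita theory in abelian, derived and
stable model categories}, in: Structured ring spectra, London Math. Soc. Lecture
Note Ser. {\bf 315} (2004), 33--86. Also arXiv:math/0310146.

\bibitem{Tabuada} {\sc G. Tabuada}, \emph{Une structure de cat\'egorie de
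mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad.
Sci. Paris {\bf 340} (2005), 15--19.

\end{thebibliography}
\end{document}
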